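\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\core}{core}
\newcommand{\oi}[2]{\mathopen]#1,#2\mathclose[}

\begin{document}
\title{Maximal flowers in graph-like spaces, petal by petal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Tree decompositions display nested separations, while flowers display separations that cross.
Elm and Heine introduced pseudoflowers as a version of flowers for graph-like spaces.
By constructing limits of chains of pseudoflowers, they proved that a pseudoflower which distinguishes three suitable tangles extends to a maximal one.
We give a short proof of their theorem, in which each petal is cut up just once, along a maximal chain of separations.
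The proof also shows that in graph-like spaces no assumption about tangles is needed.
\end{abstract}
\maketitle

\section{Introduction}

A tangle describes a highly connected region of a graph or matroid by saying on which side of each low-order separation that region lies.
Tree decompositions show how these regions fit together, but they cannot display two separations that cross.
So in general no single tree decomposition records all the ways in which the tangles can be separated from each other.

Flowers make up for this.
A flower arranges the ground set in a cycle of petals, and every interval of petals defines a separation.
Oxley, Semple and Whittle \cite{OSW} introduced flowers for $3$-connected matroids, and Aikin and Oxley \cite{AO} studied them for separations of any order.
Clark and Whittle \cite{CW} used maximal flowers to build trees that display crossing separations up to equivalence.
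For vertex separations of finite graphs, flowers appear in the recent decomposition theorem of Bourneuf, Carmesin, Kurkofka and Planken \cite{BCKP}.

In infinite structures it is not clear that maximal flowers exist.
Elm \cite{Elm} obtained them in infinite connectivity systems after relaxing flowers to pseudoflowers.
Elm and Heine \cite{EH} did so in limit-closed universes of vertex separations, which include those of graph-like spaces.
Their main theorem says that a pseudoflower has a maximal extension if it distinguishes three tangles, or more generally three profiles that it locates.
They prove it by constructing an upper bound for an arbitrary chain of pseudoflowers.
This involves classifying the maps that witness an extension, choosing such maps compatibly, forming an inverse limit, supplying its missing separators and deleting redundant petals \cite[Sections 3.2 and 5.1--5.5]{EH}.

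In this paper we prove their theorem (Theorem~\ref{thm:main}) without these steps.
The ways of splitting one petal in two are partially ordered.
We choose a maximal chain of them and take its jumps as new petals.
The new petals cannot be divided any further, so it is enough to treat each original petal once.

The tangles or profiles in the theorem are assumed to agree on all separations of smaller order.
This is the setting described in the introduction of \cite{EH}.
It is not repeated in the statements there, but the proof uses it, for instance in \cite[Section 5.3]{EH} to conclude that a separation distinguishing two profiles has order exactly $k$.
In general limit-closed universes the theorem is false without it (Example~\ref{ex:circle}).
In graph-like spaces, on the other hand, one additional lemma shows that \emph{every} pseudoflower has a maximal extension (Theorem~\ref{thm:graphlike}).
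We do not revisit \cite[Theorem 5.30]{EH}, which starts from a maximal pseudoflower and concerns a different pre-order.

Two of our ideas come from \cite{EH}: dividing a petal along a separation (Lemma 4.3 there), and bounding the order of a separation from below by placing it between two displayed ones (Section 5.3 there).
Reading off parts from a chain of separations is the usual way of obtaining a path decomposition, and recovering a complete chain from a dense set of jumps is classical order theory.
Our proofs use the definitions of \cite{EH}, but none of its results.

\section{Tools and terminology}

\subsection{Separations and profiles}

We follow \cite{Diestel,EH}.
A \emph{universe of vertex separations} on a set $V$ is a set $U$ of pairs $(A,B)$ with $A\cup B=V$, called \emph{separations}, that is closed under the operations $(A,B)^*=(B,A)$,
\[
(A,B)\wedge(C,D)=(A\cap C,B\cup D),\qquad (A,B)\vee(C,D)=(A\cup C,B\cap D).
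\]
We write $(A,B)\leq(C,D)$ if $A\subseteq C$ and $B\supseteq D$.
The \emph{separator} of $(A,B)$ is $A\cap B$, and its \emph{order} is $|A\cap B|$.
The universe is \emph{limit-closed} if, for every $n\in\mathbb N$, every chain of separations $(A_\alpha,B_\alpha)$ of order at most $n$ has a supremum in $U$, and this supremum has order at most $n$ and second entry $\bigcap_\alpha B_\alpha$.

From now on, $U$ is a limit-closed universe on $V$ and $k\in\mathbb N$ is fixed.
The motivating example is a graph-like space with vertex set $V$.
There $(A,B)$ is a separation if $A\cup B=V$ and every arc that meets both $A$ and $B$ meets $A\cap B$; this universe is limit-closed by \cite[Lemma 2.1]{EH}.

Let $Q$ consist of exactly one element of $\{r,r^*\}$ for each separation $r$ of order at most $k$.
Then $Q$ is \emph{consistent} if $r,t\in Q$ and $r^*\leq t$ imply $r\in\{t,t^*\}$.
A consistent $Q$ is a \emph{profile} if $(r\vee t)^*\notin Q$ for all $r,t\in Q$.
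It is a \emph{tangle} if $V$ is not the union of the first entries of at most three of its elements; every tangle is a profile.
(So all our profiles and tangles have order $k+1$.)
A separation \emph{distinguishes} two profiles if it lies in exactly one of them.

We fix a set $\mathcal P$ of profiles that all contain the same separations of order less than $k$.
Thus a separation that distinguishes two elements of $\mathcal P$ has order $k$.
If $|\mathcal P|\geq2$, then no separation of order at most $k$ is its own inverse.
Indeed, such a separation would be $(V,V)$, and by consistency it would be the only element of any profile.

\subsection{Cyclic orders}

Every linear order induces a cyclic order, in which $y\in\oi xz$ if $x<y<z$ or $y<z<x$ or $z<x<y$.
We put $[x,z]=\oi xz\cup\{x,z\}$, so that $[x,x]=\{x\}$.
The linear orders that induce a given cyclic order are its \emph{cuts}.
From one cut, all others are obtained by moving a non-empty proper initial segment to the end \cite[Theorem 3.6]{Novak}.
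A map $F$ between cyclic orders is \emph{monotone} if $F(y)\in\oi{F(x)}{F(z)}$ implies $y\in\oi xz$.

Let $I$ be cyclically ordered with $|I|\geq2$, and fix a cut of $I$.
The \emph{cycle completion} $C(I)$ arises from $I$ by adding one \emph{cutpoint} for each initial segment $L\neq I$.
This cutpoint comes after the elements of $L$ and before those of $I\setminus L$, and the cutpoints are ordered by inclusion.
As a cyclic order, $C(I)$ does not depend on the cut, up to isomorphism.
Each $i\in I$ has a predecessor and a successor in $C(I)$, which are distinct cutpoints, and $\oi vw$ meets $I$ for all distinct cutpoints $v,w$.

Suppose that we \emph{substitute} non-empty linear orders $J_i$ for some of the elements $i\in I$.
An initial segment of the result either comes from one of $I$ or ends strictly inside some $J_i$.
So the new cycle completion arises from $C(I)$ by replacing each such $i$ with the elements and the non-empty proper initial segments of $J_i$.
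The initial segments $\emptyset$ and $J_i$ correspond to the predecessor and the successor of $i$.
The map that collapses each of these blocks back to its $i$ is monotone.

\section{\texorpdfstring{$k$-Pseudoflowers}{Pseudoflowers}}

\begin{defn}[\cite{EH}]
Let $\Phi=(P_z)_{z\in C(I)}$ be a family of subsets of $V$.
Put $X=V\setminus\bigcup_zP_z$ and $d=(k-|X|)/2$.
For cutpoints $v,w$ put
\[
V(v,w)=X\cup\bigcup_{z\in[v,w]}P_z\qquad\text{and}\qquad S(v,w)=(V(v,w),V(w,v)).
\]
We call the elements of $I$ \emph{petals}, and $P_z$ the \emph{set of $z$}.
The family $\Phi$ is a \emph{$k$-pseudoflower} if
\begin{itemize}
\item[(P1)] $|P_v|=d$ for every cutpoint $v$;
\item[(P2)] $S(v,w)$ is a separation with separator $X\cup P_v\cup P_w$ for all cutpoints $v\neq w$;
\item[(P3)] $P_p\cup P_s\subseteq P_i$ for every petal $i$ with predecessor $p$ and successor $s$;
\item[(P4)] no set of size $d$ is the set of two distinct petals.
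\end{itemize}
\end{defn}

The separations in (P2) are \emph{displayed} by $\Phi$.
The order of $S(v,w)$ is at most $k$, with equality if and only if $P_v\cap P_w=\emptyset$.
A \emph{$k$-flower} is a $k$-pseudoflower whose displayed separations all have order $k$ and no entry equal to $V$.
For $i,p,s$ as in (P3) we have $V(p,s)=X\cup P_i$, and hence
\begin{equation}\label{eq:boundary}
P_i\cap V(s,p)=P_p\cup P_s.
\end{equation}

\subsection{\texorpdfstring{Extensions of $k$-pseudoflowers}{Extensions of pseudoflowers}}

\begin{defn}[\cite{EH}]
A $k$-pseudoflower $\Phi'=(P'_z)_{z\in C(I')}$ \emph{extends} $\Phi$, written $\Phi\leq\Phi'$, if it has the same set $X$ and there is a monotone surjection $F\colon C(I')\to C(I)$ with $F(I')=I$ such that $V(v,w)=X\cup\bigcup_{z\in F^{-1}([v,w])}P'_z$ for all cutpoints $v,w$ of $\Phi$.
Such a map $F$ is a \emph{witness}.
A $k$-pseudoflower $\Psi$ is \emph{maximal} if $\Psi\leq\Theta$ implies $\Theta\leq\Psi$.
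\end{defn}

\begin{lem}
Under a witness $F$ of $\Phi\leq\Phi'$, each cutpoint of $\Phi$ has exactly one preimage, which is a cutpoint.
If we identify the two, then $F^{-1}(\oi vw)=\oi vw$ for all cutpoints $v\neq w$ of $\Phi$, and the sets $V(v,w)$ and $P_v$ are the same in $\Phi$ and $\Phi'$.
\end{lem}
\begin{proof}
The preimages of a cutpoint are cutpoints since $F(I')=I$.
Suppose that there are two, $u$ and $u'$.
As $F$ is not constant on $I'$, there are petals $j\in\oi u{u'}$ and $j'\in\oi{u'}u$ with $F(j)\neq F(j')$.
By monotonicity, $u$ and $u'$ both lie in $\oi j{j'}$ or both lie in $\oi{j'}j$, a contradiction.
The claim about intervals now follows from monotonicity, and the rest from the definition of a witness.
\end{proof}

We make this identification whenever a witness is given.
The lemma also shows that compositions of witnesses are witnesses.

Let $\core(\Phi)$ be the intersection of the sets of all cutpoints of $\Phi$.
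This set is finite and can only shrink when $\Phi$ is extended.
Call $\Phi$ \emph{stable} if all its extensions have the same core as $\Phi$.
Then every $k$-pseudoflower has a stable extension, and extensions of stable $k$-pseudoflowers are stable.

\subsection{\texorpdfstring{Profiles in $k$-pseudoflowers}{Profiles in pseudoflowers}}

A $k$-pseudoflower $\Phi$ \emph{distinguishes} some profiles if any two of them are distinguished by a displayed separation.
It \emph{locates} a profile $Q$ if there is a cutpoint $v$ such that $S(v,w)\in Q$ for all cutpoints $w\neq v$, or $S(w,v)\in Q$ for all cutpoints $w\neq v$.

A \emph{triangle} of $\Phi$ is a set of three cutpoints such that, for any two of them, $v$ and $w$ say, $S(v,w)$ distinguishes two elements of $\mathcal P$.
The hypothesis of the main theorem serves only to provide a triangle.
In this subsection we assume that $\Phi$ distinguishes three elements $Q_1,Q_2,Q_3$ of $\mathcal P$.
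The first lemma is immediate for tangles; for profiles one degenerate case has to be excluded.

\begin{lem}\label{lem:down}
If $S(u,w)\in Q\in\mathcal P$ and $v\in\oi uw$ is a cutpoint, then $Q$ contains $S(u,v)$ and $S(v,w)$.
\end{lem}
\begin{proof}
By symmetry it is enough to treat $S(v,w)$.
Suppose that $S(v,w)\notin Q$.
As $S(v,w)\leq S(u,w)$, consistency gives $S(v,w)=S(w,u)$.
So $S(u,w)=(V,B)$ with $B=V(v,w)=V(w,u)$.
By consistency again, $(V,B)$ and $(B,V)$ are the only separations of order at most $k$ whose separator contains $B$.
For a cutpoint $t\in[u,v]$ this applies to $S(t,w)$, so $P_t\subseteq B$.
For every other cutpoint, $P_t\subseteq V(v,u)=B$.
As $|B|\leq k$, every displayed separation of order $k$ therefore has separator $B$, and so is $(V,B)$ or $(B,V)$.
But then $\Phi$ cannot distinguish three elements of $\mathcal P$.
\end{proof}

Say that $Q$ \emph{follows} a cut $<$ of the set of cutpoints if $S(v,w)\in Q$ whenever $v<w$.
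The second and third case of the next lemma correspond to \cite[Lemmas 3.14 and 3.15]{EH}.

\begin{lem}\label{lem:cut}
Let $Q\in\mathcal P$.
If $\Phi$ locates $Q$, or $Q$ is a tangle, or $\Phi$ extends a $k$-flower with four petals, then $Q$ follows a cut.
\end{lem}
\begin{proof}
If $Q$ is located by means of $v$, then by Lemma~\ref{lem:down} it follows the cut that begins with $v$ or the cut that ends with $v$.

If $Q$ is a tangle, write $v<w$ for $S(v,w)\in Q$.
For any three cutpoints $u,v,w$ in this cyclic order, $V(u,v)\cup V(v,w)\cup V(w,u)=V$.
So after rotating their names we have $S(w,u)\notin Q$.
Then $u<w$, and $u<v<w$ by Lemma~\ref{lem:down}.
Hence $<$ is a cut.

For the third case, note that if $u\leq u'<w'\leq w$ in some cut and $P_{u'}\cap P_{w'}=\emptyset$, then
\[
S(u,w')\vee S(u',w)=S(u,w).
\]
Indeed, a vertex in $V(w',u)\cap V(w,u')$ but not in $V(w,u)$ would lie in $V(w',w)$ and in $V(u,u')$, hence in both separators on the left, and hence in $P_{u'}\cap P_{w'}$.

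Now three of the four cutpoints of the $k$-flower can be named $a,b,c$ so that $b\in\oi ac$ and $S(a,c)\in Q$.
Their sets are pairwise disjoint.
By Lemma~\ref{lem:down} there is a cut in which the cutpoints $w>b$ are those with $S(b,w)\in Q$, and in this cut $a<b<c$.
For all $u\leq a$ and $w\geq c$, the profile $Q$ contains $S(u,b)\vee S(a,c)=S(u,c)$, and thus also $S(u,c)\vee S(b,w)=S(u,w)$.
By Lemma~\ref{lem:down}, $Q$ follows the cut.
\end{proof}

\begin{lem}\label{lem:triangle}
If each $Q_n$ follows a cut $<_n$, then $\Phi$ has a triangle.
\end{lem}
\begin{proof}
The three cuts are distinct because $\Phi$ distinguishes the $Q_n$.
So we may assume that $<_2$ and $<_3$ arise from $<_1$ by moving non-empty proper initial segments $L_2\subsetneq L_3$ to the end.
Choose $a\in L_2$, $b\in L_3\setminus L_2$ and $c\notin L_3$.
The three cuts order these as $abc$, $bca$ and $cab$.
Each pair occurs in both orders, so $\{a,b,c\}$ is a triangle.
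\end{proof}

\section{Splitting a petal}

In this section we fix a $k$-pseudoflower $\Phi$ and a petal $i$ with predecessor $p$ and successor $s$.

\begin{defn}
A \emph{split} of $i$ is a pair $T=(A_T,B_T)$ with $A_T\cup B_T=P_i$, $P_p\subseteq A_T$ and $P_s\subseteq B_T$ such that
\[
T^v:=\bigl(V(v,p)\cup A_T,\ B_T\cup V(s,v)\bigr)
\]
is a separation for every cutpoint $v$.
We put $P_T=A_T\cap B_T$ and call $|P_T|$ the \emph{width} of $T$.
Splits are ordered in the same way as separations.
\end{defn}

One should think of $T$ as a new cutpoint inside $i$, and of $T^v$ as $S(v,T)$.
Accordingly,
\begin{equation}\label{eq:separator}
\text{the separator of $T^v$ is }X\cup P_v\cup P_T.
\end{equation}
Clearly it contains this set.
Conversely, let $x$ lie in the separator but not in $X\cup P_v$.
If $x\in V(v,p)$, then $v\neq p$ and $x\in B_T\cup V(s,v)\subseteq V(p,v)$, so $x\in P_p$ by (P2).
Thus $x\in A_T$ in any case, and symmetrically $x\in B_T$.

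The next lemma is the only place where limit-closedness is used.

\begin{lem}\label{lem:limit}
Every non-empty chain $N$ of splits of width at most $d$ has a supremum and an infimum among all splits.
Both have width at most $d$.
The supremum has second entry $\bigcap_{T\in N}B_T$, and the infimum has first entry $\bigcap_{T\in N}A_T$.
\end{lem}
\begin{proof}
By symmetry it is enough to find the supremum.
Let $B=\bigcap_{T\in N}B_T$.
As $P_p$ is finite, we may pass to a final segment of $N$ and assume that $B_T\cap P_p=B\cap P_p$ for all $T\in N$.
By \eqref{eq:separator}, the separations $T^p$ with $T\in N$ then have order at most $|X|+|P_p\setminus B|+d$.
They form a chain below $S(p,s)$.
So their supremum has the form $(X\cup A,\,B\cup V(s,p))$ with $\bigcup_{T\in N}A_T\subseteq A\subseteq P_i$, and its order obeys the same bound.

Put $R=(A,B)$, so that this supremum is $R^p$.
We have $A\cup B=P_i$, $P_p\subseteq A$ and $P_s\subseteq B$.
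Take any $T\in N$.
By \eqref{eq:boundary}, $B_T\cap V(s,p)\subseteq B$, and therefore $R^v=R^p\vee T^v$ for every cutpoint $v$.
So $R$ is a split.
By \eqref{eq:separator}, the order of $R^p$ is $|X|+|P_p\setminus B|+|P_R|$, which gives $|P_R|\leq d$.
Finally, if a split $W$ is an upper bound of $N$, then $B_W\subseteq B$ and $R^p\leq W^p$, so $R\leq W$.
\end{proof}

The extreme candidates for splits are $\bot=(P_p,P_i)$ and $\top=(P_i,P_s)$.
Since $\bot^v=S(v,p)$ for $v\neq p$, the pair $\bot$ is a split as soon as $\bot^p=(X\cup P_p,V)$ is a separation.
The symmetric statement holds for $\top$.

\begin{defn}
Let $R\leq R'$ be splits of width $d$.
A \emph{full chain from $R$ to $R'$} is a maximal chain in the set of splits $T$ of width $d$ with $R\leq T\leq R'$ that contains the supremum and the infimum, as in Lemma~\ref{lem:limit}, of each of its non-empty subsets.
The petal $i$ \emph{has a full chain} if $\bot$ and $\top$ are splits and there is a full chain from $\bot$ to $\top$.
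\end{defn}

\begin{cor}\label{cor:full}
If no split between $R$ and $R'$ has width less than $d$, then there is a full chain from $R$ to $R'$.
\end{cor}
\begin{proof}
Take any maximal chain.
The supremum or infimum of a non-empty subset has width exactly $d$ and is comparable with every element of the chain, so it belongs to the chain.
\end{proof}

\begin{lem}\label{lem:trianglefull}
If $\Phi$ has a triangle, then $i$ has a full chain.
\end{lem}
\begin{proof}
Let $a,b,c$ be the cutpoints of a triangle, in the order in which they occur in $[s,p]$.
Their sets are pairwise disjoint.
So $(X\cup P_p,V)$ is the infimum of the separations $S(p,v)\wedge S(v,p)=(X\cup P_p\cup P_v,V)$ with $v\in\{a,b,c\}\setminus\{p\}$.
Hence $\bot$ is a split, and so is $\top$.

Suppose that a split $T$ has width less than $d$.
Then $T^b$ has order less than $k$ by \eqref{eq:separator}, and
\[
S(b,c)\leq T^b\leq S(b,a),
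\]
where the outer separations have order $k$.
Either all elements of $\mathcal P$ contain $T^b$, or all contain its inverse.
In the first case an element containing $S(c,b)$ is inconsistent, and in the second case an element containing $S(b,a)$ is.
So there is no such $T$, and Corollary~\ref{cor:full} applies.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:graphlike}.

\begin{lem}\label{lem:padded}
If $(Z,V)\in U$ for every finite $Z\subseteq V$, then $i$ has a full chain.
\end{lem}
\begin{proof}
By assumption $\bot$ and $\top$ are splits.
We find a full chain between any two splits $R\leq R'$ of width $d$, by induction on $d-|P_R\cap P_{R'}|$.
By Corollary~\ref{cor:full} we may assume that some split $T=(A,B)$ between them has width $d-e$ with $e>0$.
As $P_R\subseteq A$ and $P_{R'}\subseteq B$, there are sets $Z\subseteq P_R\setminus B$ and $Z'\subseteq P_{R'}\setminus A$ of size $e$.
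Put $T_-=(A,B\cup Z)$ and $T_+=(A\cup Z',B)$.
These are splits because $T_-^v=T^v\wedge(V,Z)$ and $T_+^v=T^v\vee(Z',V)$.
They have width $d$ and satisfy $R\leq T_-\leq T_+\leq R'$.

Since $P_R\cap P_{R'}\subseteq P_T$, both $P_R\cap P_{T_-}$ and $P_{T_+}\cap P_{R'}$ are strictly larger than $P_R\cap P_{R'}$.
So by induction there are full chains from $R$ to $T_-$ and from $T_+$ to $R'$.
There is also one from $T_-$ to $T_+$, as only finitely many splits lie between them.
The union of these three chains is a full chain from $R$ to $R'$.
\end{proof}

\section{\texorpdfstring{Maximal $k$-pseudoflowers}{Maximal pseudoflowers}}

\subsection{Refining one petal}

Let $\Phi,i,p,s$ be as before, and suppose that $i$ has a full chain $M$.
We want to turn the elements of $M$ into cutpoints, adding as many petals with sets of size $d$ as (P4) permits.

For each $Y\in\{P_T:T\in M\}$ that is not the set of a petal other than $i$, choose one $T\in M$ with $P_T=Y$ and replace it by two consecutive copies.
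Call the resulting linear order $D$.
Like $M$, it has a supremum for each of its subsets.
It has at least two elements: if $\bot=\top$, then $|P_i|=d$, and by (P4) this split is doubled.

A \emph{jump} is a pair $j=(T,T')$ of consecutive elements $T<T'$ of $D$, and we put
\[
P_j=B_T\cap A_{T'}.
\]
Let $J$ be the set of jumps, and order $D\cup J$ by placing each jump between its two ends.
For all $T\in D$ and $y\in D\cup J$,
\begin{equation}\label{eq:sides}
P_y\subseteq A_T\ \text{ if }y\leq T,\qquad P_y\subseteq B_T\ \text{ if }y\geq T.
\end{equation}

\begin{lem}\label{lem:jumps}
The following statements hold.
\begin{itemize}
\item[(a)] Every $x\in P_i\setminus(P_p\cup P_s)$ lies in the set of some jump.
\item[(b)] If $T\leq T'$ in $D$, then $\bigcup_{T\leq y\leq T'}P_y=B_T\cap A_{T'}$.
\item[(c)] The map $T\mapsto\{j\in J:j<T\}$ is a bijection from $D$ to the set of initial segments of $J$.
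\end{itemize}
\end{lem}
\begin{proof}
(a) As $M$ is full, by Lemma~\ref{lem:limit} it has a largest element $R$ with $x\in B_R$ and a smallest element $R'$ with $x\in A_{R'}$.
Every element of $M$ is at most $R$ or at least $R'$.
If $R<R'$, then the last copy of $R$ and the first copy of $R'$ form a jump whose set contains $x$.
Otherwise $x\in P_R$.
Since $x\notin V(s,p)$ by \eqref{eq:boundary}, $P_R$ is not the set of a petal other than $i$.
So some $T$ with $P_T=P_R$ was doubled, and the jump between its copies has set $P_R$.

(b) The union is contained in $B_T\cap A_{T'}$ by \eqref{eq:sides}.
Conversely, let $x\in B_T\cap A_{T'}$.
By (a), and as $P_\bot=P_p$ and $P_\top=P_s$, some $P_y$ contains $x$.
If $y<T$, then $x\in P_T$ by \eqref{eq:sides}, and if $y>T'$, then $x\in P_{T'}$.
In all cases $x$ lies in the union.

(c) For injectivity we need a jump between any two elements $T<T'$ of $D$.
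If some $x\in P_i$ lies outside $A_T\cup B_{T'}$, then (a) provides a jump, which lies between $T$ and $T'$ by \eqref{eq:sides}.
Otherwise $A_{T'}\setminus A_T\subseteq P_{T'}$ and $B_T\setminus B_{T'}\subseteq P_T$.
Then only finitely many elements of $D$ lie between $T$ and $T'$, and again there is a jump.
For surjectivity, note that an initial segment $L$ of $J$ is the image of the supremum of the upper ends of the jumps in $L$.
\end{proof}

Now substitute $J$ for $i$ in $I$.
By (c), the interval $[p,s]$ of the new cycle completion is $D\cup J$, with $p$ and $s$ as the first and the last element of $D$.
Give the elements of this interval the sets defined above, keep all other sets, and call the resulting family $\Phi'$.

\begin{lem}\label{lem:refine}
$\Phi'$ is a $k$-pseudoflower that extends $\Phi$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:jumps}(b), the sets in $[p,s]$ still have union $P_i$.
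So $X$ is unchanged, and so is $V(v,w)$ for all cutpoints $v,w$ of $\Phi$.
Collapsing $\oi ps$ to $i$ is therefore a witness, once we have checked the axioms.
Of these, (P1) and (P3) are clear.

For (P2) we use Lemma~\ref{lem:jumps}(b) again.
If $v$ is an old cutpoint and $T$ a new one, then $S(v,T)=T^v$, and \eqref{eq:separator} applies.
If $R<T$ are both new, then
\[
S(R,T)=\bigl(X\cup(B_R\cap A_T),\ B_T\cup V(s,p)\cup A_R\bigr)=T^p\wedge(R^s)^*
\]
is a separation.
By \eqref{eq:boundary} its second entry meets $P_i$ in $A_R\cup B_T$, so its separator is $X\cup P_R\cup P_T$.

For (P4), let $j=(T,T')$ be a jump with $|P_j|=d$.
Then $P_j=P_T=P_{T'}$, so $A_{T'}\subseteq A_T\cup P_j=A_T$ and $B_T\subseteq B_{T'}\cup P_j=B_{T'}$.
Thus $T$ and $T'$ are copies of the same split.
By our rule for doubling, no other petal of $\Phi'$ has the set $P_j$.
\end{proof}

Call a petal of a $k$-pseudoflower \emph{indivisible} if no witness of any extension maps a cutpoint to it.

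\begin{lem}\label{lem:indivisible}
If $\Phi$ is stable, then every $j\in J$ is an indivisible petal of $\Phi'$.
\end{lem}
\begin{proof}
Suppose that a witness $F$ of $\Phi'\leq\Theta$ maps a cutpoint $m$ to $j=(T,T')$.
Working in $\Theta$, put
\[
R=\bigl(V(p,m)\setminus X,\ V(m,s)\setminus X\bigr).
\]
For every cutpoint $v$ of $\Phi$ we have $R^v=S(v,m)$.
So $R$ is a split of $i$, and $P_v\cup P_R=P_v\cup P_m$ by \eqref{eq:separator}.
Intersecting over all $v$ gives $\core(\Phi)\cup P_R=\core(\Phi)\cup P_m$.
As $\core(\Phi)=\core(\Theta)\subseteq P_m\subseteq P_R$, it follows that $P_R=P_m$.
Thus $R$ has width $d$.
By Lemma~\ref{lem:jumps}(b) we have $T\leq R\leq T'$ as splits, so the maximality of $M$ implies that $R$ is one of these two splits.
By symmetry assume that it is $T$.

Choose petals $h\in\oi Tm$ and $h'\in\oi m{T'}$ of $\Theta$.
Then $P_h\subseteq B_T\cap A_R=P_T$.
As every petal has a set of size at least $d$, this means that $P_h=P_T$.
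By our rule for doubling, $\Phi'$ has a petal $j_0$ with set $P_T$.
Every petal of $\Theta$ that $F$ maps to $j_0$ has this set too, and so equals $h$ by (P4).
There is such a petal, so $j_0=F(h)=j$.
But $h'\neq h$ is also mapped to $j$, a contradiction.
\end{proof}

\subsection{Refining all petals}

\begin{lem}\label{lem:all}
If every petal of every extension of $\Phi$ has a full chain, then $\Phi$ has a maximal extension.
\end{lem}
\begin{proof}
Let $\Phi_0$ be a stable extension of $\Phi$, and enumerate its petals as $(i_\alpha)_{\alpha<\kappa}$.
We define extensions $\Phi_\alpha$ of $\Phi_0$ for $\alpha\leq\kappa$.
Obtain $\Phi_{\alpha+1}$ from $\Phi_\alpha$ by refining $i_\alpha$ as in Lemma~\ref{lem:refine}.
For a limit $\lambda$, obtain $\Phi_\lambda$ from $\Phi_0$ by making all earlier substitutions at once.

For each $\alpha<\lambda$, the family $\Phi_\lambda$ also arises from $\Phi_\alpha$ by substitutions.
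As in Lemma~\ref{lem:refine}, these change neither $X$ nor the sets $V(v,w)$ of $\Phi_\alpha$.
No new petal is ever replaced, so any two indices of $\Phi_\lambda$ already occur in some $\Phi_\alpha$ with $\alpha<\lambda$, with the same sets and, if they are petals, the same neighbours.
Hence $\Phi_\lambda$ satisfies (P1)--(P4), and the collapsing maps witness that it extends every earlier $\Phi_\alpha$.

Let $\Psi=\Phi_\kappa$.
By Lemma~\ref{lem:indivisible}, each petal of $\Psi$ was indivisible when it was created.
As witnesses can be composed, it is indivisible in $\Psi$.
So under a witness of $\Psi\leq\Theta$, the preimage of a petal is an interval without cutpoints, that is, a single petal.
The witness is thus an isomorphism of cyclic orders.
It preserves all sets, since it preserves the sets $V(v,w)$.
Hence $\Theta$ is $\Psi$ up to renaming of the indices.
\end{proof}

\begin{thm}[{Elm and Heine \cite[Theorems 5.27--5.29]{EH}}]\label{thm:main}
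Let $\Phi$ be a $k$-pseudoflower that distinguishes three elements of $\mathcal P$.
Suppose that $\Phi$ locates them, or that they are tangles, or that $\Phi$ extends a $k$-flower with four petals.
Then $\Phi$ has a maximal extension.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:cut} and~\ref{lem:triangle}, $\Phi$ has a triangle.
This is also a triangle of every extension of $\Phi$, so Lemmas~\ref{lem:trianglefull} and~\ref{lem:all} apply.
\end{proof}

In a graph-like space, $(Z,V)$ is a separation for every vertex set $Z$.
So the following consequence of Lemmas~\ref{lem:padded} and~\ref{lem:all} applies to all graph-like spaces.

\begin{thm}\label{thm:graphlike}
If $(Z,V)\in U$ for every finite $Z\subseteq V$, then every $k$-pseudoflower has a maximal extension.\qed
\end{thm}

\section{\texorpdfstring{Example of a $k$-pseudoflower without a maximal extension}{Example of a pseudoflower without a maximal extension}}

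We finally show that Theorem~\ref{thm:main} fails, even for tangles, if the three profiles may disagree on separations of order less than $k$.

\begin{ex}\label{ex:circle}
Let $\Gamma$ be an oriented circle and $o\in\Gamma$.
Let $V$ consist of one copy of $o$ and two copies of every other point, and identify each subset of $\Gamma$ with the set of all copies of its points.
Let $U$ consist of the pairs of closed sets that cover $\Gamma$.

This universe is limit-closed.
Indeed, a chain of separations $(A_\alpha,B_\alpha)$ has the supremum $(\overline{\bigcup A_\alpha},\bigcap B_\alpha)$.
Given finitely many points of its separator, choose disjoint open arcs around them such that the arcs around points other than $o$ avoid $o$.
For large $\alpha$ each of these arcs meets both $A_\alpha$ and $B_\alpha$, and hence, being connected, meets $A_\alpha\cap B_\alpha$.
So the order of $(A_\alpha,B_\alpha)$ is at least the number of copies of the given points.

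Three points other than $o$ divide $\Gamma$ into three closed arcs.
These points and arcs are the sets of a $4$-pseudoflower $\Phi$ with $X=\emptyset$ and $d=2$.
For each of the three points $t$, let $Q_t$ consist of the separations $(A,B)$ of order at most $4$ for which $A$ avoids some open arc that starts at $t$.
A sufficiently short such arc avoids $A\cap B$, and thus avoids exactly one of $A$ and $B$.
Moreover, finitely many first entries of elements of $Q_t$ all avoid a common arc.
So $Q_t$ is a tangle.
As $S(w,t)\in Q_t$ for both other cutpoints $w$, the three tangles are located and distinguished by $\Phi$.

Now let $\Psi$ be any extension of $\Phi$, and let $v$ be a cutpoint of $\Psi$.
For two cutpoints $a,b\neq v$ of $\Phi$, the set $P_v$ is the intersection of the separators of $S(v,a)$ and $S(v,b)$.
Since $|P_v|=2$, it consists of the two copies of a point other than $o$.
Hence $o\in P_i$ for some petal $i$ of $\Psi$, with predecessor $p$ and successor $s$, say.
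The closed sets $P_i$ and $V(s,p)$ cover $\Gamma$ and meet exactly in the points $P_p$ and $P_s$.
As $P_i$ contains $o$ and lies in one of the three arcs, it is a closed arc with these points as its ends.

Cutting this arc at an inner point $y\neq o$ gives a split of width $2$.
By \eqref{eq:separator}, replacing $i$ with two petals whose sets are the two subarcs gives a $4$-pseudoflower $\Theta\geq\Psi$.
The point $y$ is the set of a cutpoint of $\Theta$, but not of any cutpoint of $\Psi$, since $y\notin V(s,p)$.
So $\Theta\not\leq\Psi$, and $\Psi$ is not maximal.
\end{ex}

\end{document}
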